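\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Sharp large-volume Faber--Krahn asymptotics]
{Sharp large-volume Faber--Krahn asymptotics for the
Fractional-Logarithmic Laplacian}
\author{Claude}
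\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-volume behavior of the least first Dirichlet
eigenvalue of the operator $(-\Delta)^{s+\ln}$, $0<s<1$, whose symbol is
$|\xi|^{2s}\ln|\xi|^2$. For $n\geq2$, with the infimum taken over all
bounded open sets,
\[
\inf_{|\Omega|=V}\lambda_1^{s+\ln}(\Omega)
=-\frac1{es}+\frac{s}{2e}\bigl(\Lambda_n+o(1)\bigr)
\Bigl(\frac{2e^{n/(2s)}}{V}\Bigr)^{\frac4{n+1}}.
\]
Here $\Lambda_n$ is the best constant in a Faber--Krahn inequality for the
Schr\"odinger operator $i\partial_t+\Delta$ on $\R\times\R^{n-1}$. It is
attained, and it tends to $4\pi^4e^2$ as $n\to\infty$. After rigid motions
and a parabolic rescaling, asymptotically optimal domains and their
eigenfunctions subconverge to optimizers of this inequality. Previously only
the exponent $4/(n+1)$ was known. We also show that the eigenvalue of a large
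dilate of a convex set is governed by its diameter, so that every other
convex shape eventually beats the ball, and that the Faber--Krahn inequality
fails for all large volumes in dimension one.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the minimization, at large prescribed volume, of the
first Dirichlet eigenvalue $\lambda_1^{s+\ln}(\Omega)$ of the
fractional-logarithmic Laplacian $(-\Delta)^{s+\ln}$, $0<s<1$. This operator,
introduced by Chen, Chen and Hauer \cite{CCHauer}, is the Fourier multiplier
with symbol $|\xi|^{2s}\ln|\xi|^2$. The symbol takes its least value
$-1/(es)$ on the sphere of radius $\rho_s:=e^{-1/(2s)}$. For a bounded open
set $\Omega\subset\R^n$ we therefore work with
\[
\mu_s(\Omega):=\lambda_1^{s+\ln}(\Omega)+\frac1{es}
=\inf_{\substack{u\in C_c^\infty(\Omega)\\ \|u\|_2=1}}
\int_{\R^n}\tau_s|\widehat u|^2\,d\xi,
\qquad
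\tau_s(\xi):=|\xi|^{2s}\ln|\xi|^2+\frac1{es},
\]
where the Fourier transform is unitary, and we set
\[
\mu_s^*(V):=\inf\bigl\{\mu_s(\Omega):\ \Omega\subset\R^n
\text{ bounded and open},\ |\Omega|=V\bigr\}.
\]

For $-\Delta$ and for $(-\Delta)^s$, balls are optimal at every volume; see
\cite{BLP} for the fractional case. Chen, Chen and Hua \cite{CCH} discovered
that for $(-\Delta)^{s+\ln}$ the answer depends on the volume. Balls are
optimal when $V$ is small. When $n\geq2$ and $V$ is large, they proved that
\begin{equation}\label{eq:known}
cV^{-\frac4{n+1}}\leq\mu_s^*(V)\leq CV^{-\frac4{n+1}},
\qquad
cR^{-2}\leq\mu_s(B_R)\leq CR^{-2},
\end{equation}
so that balls are not optimal. Their bounds for $\mu_s^*$ come from the
Tomas--Stein theorem and from elongated boxes. These bounds do not show that
$V^{4/(n+1)}\mu_s^*(V)$ converges, and they do not describe the good domains.

\smallskip

We answer both questions in terms of a problem that does not involve $s$. Let
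$n\geq2$ and $d:=n-1$. On $\R^n=\R_t\times\R^d_y$ put
\[
\cS:=i\partial_t+\Delta_y,
\qquad
X:=\{w\in L^2(\R^n;\C):\ \cS w\in L^2\},
\]
with the graph norm, and define
\begin{equation}\label{eq:Lambda}
\Lambda_n:=\inf\left\{
|\{w\neq0\}|^{\frac4{n+1}}\frac{\|\cS w\|_2^2}{\|w\|_2^2}:\
w\in X,\ 0<|\{w\neq0\}|<\infty\right\}.
\end{equation}
The quotient is invariant under the dilations $(t,y)\mapsto(r^2t,ry)$. We
call a minimizer $w$ \emph{normalized} if $\|w\|_2=|\{w\ne0\}|=1$.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $s\in(0,1)$.

\medskip\noindent
$(i)$ The infimum $\Lambda_n$ is positive and attained, and
\[
\lim_{V\to\infty}V^{\frac4{n+1}}\mu_s^*(V)
=\frac{s}{2e}\Bigl(\frac2{\rho_s^n}\Bigr)^{\frac4{n+1}}\Lambda_n .
\]

\medskip\noindent
$(ii)$ Let $\Omega_k$ be bounded open sets with $V_k:=|\Omega_k|\to\infty$
and $\mu_s(\Omega_k)/\mu_s^*(V_k)\to1$, and let $u_k$ be real first
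eigenfunctions with $\|u_k\|_2=1$. Put
\[
\eps_k:=\Bigl(\frac2{\rho_s^nV_k}\Bigr)^{\frac1{n+1}},
\qquad
\Psi_k(x_1,x'):=\rho_s\bigl(\tfrac12\eps_k^2x_1,\ \eps_kx'\bigr).
\]
Along a subsequence, and after a rigid motion of each pair $(\Omega_k,u_k)$,
there is a normalized minimizer $w$ of \eqref{eq:Lambda} such that
\[
\bigl|\Psi_k(\Omega_k)\,\triangle\,\{w\neq0\}\bigr|\to0,
\qquad
\Bigl\|u_k-\sqrt{2/V_k}\,\re\bigl(e^{i\rho_sx_1}\,w\circ\Psi_k\bigr)
\Bigr\|_2\to0.
\]
Conversely, for every normalized minimizer $w$, the set $\{w\neq0\}$ is the
limit of $\Psi_k(\Omega_k)$ for some such sequence $\Omega_k$.

\medskip\noindent
$(iii)$ $\displaystyle\lim_{n\to\infty}\Lambda_n=4\pi^4e^2$.
\end{theorem}

Thus, up to a small fraction of its volume, every nearly optimal domain lies
in a single tube of length $O(V^{2/(n+1)})$ and width $O(V^{1/(n+1)})$.

The operator $\cS$ appears because the minimizing sphere looks like a
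paraboloid at the scale of such a tube. To find the tube we use Tao's
bilinear restriction theorem \cite{Tao} and the Whitney decomposition of Tao,
Vargas and Vega \cite{TVV}. We then extract a weak limit and control the
remainder by the method of the missing mass \cite{Lieb,BN}. In these steps we
follow the strategy of Frank, Lieb and Sabin \cite{FLS} for the Stein--Tomas
inequality, where concentration at two antipodal points, first observed by
Christ and Shao \cite{CS}, also occurs.

The volume constraint creates a further difficulty. A weak limit $w$ is only
known to vanish almost everywhere outside a set of finite measure, and this
set could be dense. On the other hand, only smooth functions can be
transplanted from the paraboloid back to the sphere. The lower and upper
bounds thus lead to two constants that could a priori differ. The next
theorem shows that they agree.

\begin{theorem}\label{thm:density}
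Let $w\in X$ and assume that $A:=\{w\neq0\}$ has finite measure. Then there
are $\varphi_m\in C_c^\infty(\R^n)$ such that $\varphi_m\to w$ in $X$ and
$|\supp\varphi_m\setminus A|\to0$.
\end{theorem}

In Sobolev spaces, statements of this kind follow from truncation or from
Poincar\'e inequalities on small cubes; see \cite{AH}. Neither tool is
available here, since the norm of $X$ does not control $\nabla_yw$ in
$L^2_{\rm loc}$. We use instead that the heat flow $e^{\sigma\Delta_y}w$ is
holomorphic in $\sigma+it$ up to an error given by $\cS w$. It is thus a
pseudoanalytic extension in the spirit of \cite{Dyn}. Jensen's inequality,
summed over many scales, produces one scale $\sigma$ at which
$e^{\sigma\Delta_y}w=O(\sigma)$ on most of the complement of $A$. This is
just small enough to allow a cutoff.

\smallskip

Our next result gives the sharp form of the estimate for balls in
\eqref{eq:known} and extends it to all convex sets.

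\begin{theorem}\label{thm:convex}
Let $n\geq1$, $s\in(0,1)$, and let $\Omega\subset\R^n$ be a nonempty bounded
open convex set. Then
\[
\lim_{R\to\infty}R^2\mu_s(R\Omega)
=\frac{2\pi^2s}{e\rho_s^2\,(\diam\Omega)^2}.
\]
In particular, if $\Omega$ is not a ball and $B$ is a ball with
$|B|=|\Omega|$, then
$\lambda_1^{s+\ln}(R\Omega)<\lambda_1^{s+\ln}(RB)$ for all large $R$.
\end{theorem}

For $n=1$ the two rates in \eqref{eq:known} coincide, and the counterexample
of \cite{CCH} is not available. The inequality still fails, because it pays
to remove a small gap around a zero of the eigenfunction and to add the same
length at one end.

\begin{theorem}\label{thm:1d}
Let $n=1$ and $s\in(0,1)$. For every sufficiently large $V$ there is a union
$\Omega$ of two open intervals with $|\Omega|=V$ and
$\lambda_1^{s+\ln}(\Omega)<\lambda_1^{s+\ln}\bigl((0,V)\bigr)$.
\end{theorem}

Together with \cite{CCH}, this gives the dichotomy between small and large
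volumes in every dimension. We do not determine $\Lambda_n$ in closed form
for fixed $n$, nor whether the volumes at which balls are optimal form an
interval.

\smallskip

A related problem arises for the clamped plate under compression, that is,
for the first eigenvalue $\lambda_1(\Omega,\alpha)$ of
$\Delta^2+\alpha\Delta$ on $H^2_0(\Omega)$. Antunes, Buoso and Freitas
\cite{ABF} proved that $\lambda_1(\Omega,\alpha)=-\alpha^2/4+O(\alpha)$ as
$\alpha\to+\infty$, found the next terms for balls, and studied optimal
shapes numerically. Our results apply to this operator as well.

\begin{remark}
The proofs of Theorems~\ref{thm:main} and \ref{thm:convex} use only the
properties \eqref{eq:p} of the normalized symbol. Taking this symbol to be
$(|\xi|^2-1)^2$ and rescaling, we obtain, for $n\ge2$ and $\alpha\to+\infty$,
\[
\inf_{|\Omega|=1}\lambda_1(\Omega,\alpha)
=-\frac{\alpha^2}4+\bigl(\Lambda_n+o(1)\bigr)(2\alpha)^{\frac2{n+1}}.
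\]
For convex $\Omega$ we obtain
$\lambda_1(\Omega,\alpha)=-\alpha^2/4+(2\pi^2+o(1))\,\alpha/(\diam\Omega)^2$,
which agrees with \cite{ABF} when $\Omega$ is a ball.
\end{remark}

In Section~\ref{sec:prelim} we normalize the symbol and introduce the
parabolic scaling. Theorem~\ref{thm:density} is proved in
Section~\ref{sec:density}. Section~\ref{sec:large} contains the proofs of
Theorem~\ref{thm:main}$(i)$--$(ii)$ and Theorem~\ref{thm:convex}, and
Section~\ref{sec:1d} that of Theorem~\ref{thm:1d}. The limit of $\Lambda_n$
is computed in the Appendix.

\section{Normalized Symbol and Parabolic Scaling}\label{sec:prelim}

Set $p(\xi):=\frac{2e}{s}\tau_s(\rho_s\xi)$. Then
$p=2s^{-2}(z\ln z-z+1)$ with $z=|\xi|^{2s}$. Hence $p$ is continuous and
radial, and
\begin{equation}\label{eq:p}
\lim_{|\xi|\to1}\frac{p(\xi)}{(|\xi|^2-1)^2}=1,
\qquad
c\min\{1,(|\xi|-1)^2\}\leq p(\xi)\leq C(|\xi|^2-1)^2 .
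\end{equation}
Let $\cQ(u,v):=\int p\,\widehat u\,\overline{\widehat v}\,d\xi$ and
$\cQ(u):=\cQ(u,u)$. Define $\mu(\Omega)$ and $\mu^*(V)$ as above, with $p$ in
place of $\tau_s$. Since $p$ is even, real and complex test functions give
the same infimum. By a dilation,
\begin{equation}\label{eq:scaling}
\mu_s(\Omega)=\frac s{2e}\,\mu(\rho_s\Omega),
\end{equation}
and from now on we work with $\mu$. The form domain $\cH_0(\Omega)$ is the
closure of $C_c^\infty(\Omega)$ for the norm $(\|u\|_2^2+\cQ(u))^{1/2}$.

Let $n\geq2$. For $0<\eps<1$ put
\[
V_\eps:=2\eps^{-(n+1)},
\qquad
\Phi_\eps(x_1,x'):=(\tfrac12\eps^2x_1,\eps x').
\]
The Jacobian of $\Phi_\eps$ is $1/V_\eps$. Define
\[
T_\eps\varphi:=V_\eps^{-1/2}e^{ix_1}\,\varphi\circ\Phi_\eps,
\qquad
R_\eps\varphi:=\sqrt2\,\re T_\eps\varphi .
\]
The operator $T_\eps$ is unitary on $L^2(\R^n)$. Along a sequence
$\eps_k\to0$ we write $V_k,\Phi_k,T_k,R_k$. We call $(u_k)$ a
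\emph{low-energy sequence} if the $u_k$ are real, $\|u_k\|_2=1$ and
$\sup_k\eps_k^{-4}\cQ(u_k)<\infty$. By \eqref{eq:p}, such a sequence
satisfies, for each $M\geq1$ and large $k$,
\begin{equation}\label{eq:shell}
\int_{\R^n\setminus\Sigma_{M,k}}|\widehat u_k|^2\,d\xi\leq\frac C{M^2},
\qquad
\Sigma_{M,k}:=\bigl\{\xi:\ \bigl||\xi|-1\bigr|\leq M\eps_k^2\bigr\}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $\varphi\in C_c^\infty(\R^n)$. As $\eps\to0$,
\[
\|R_\eps\varphi\|_2\to\|\varphi\|_2,
\qquad
\eps^{-4}\cQ(R_\eps\varphi)\to\|\cS\varphi\|_2^2,
\]
and the first limit holds for all $\varphi\in L^2$. If $(u_k)$ is a
low-energy sequence and $\sqrt2\,T_k^*u_k\rightharpoonup w$ in $L^2$, then
$w\in X$ and
\[
\langle u_k,R_k\varphi\rangle\to\re\langle w,\varphi\rangle,
\qquad
\eps_k^{-4}\cQ(u_k,R_k\varphi)\to\re\langle\cS w,\cS\varphi\rangle .
\]
\end{lemma}

\begin{proof}
Let $(\omega,\eta)$ be the variables dual to $(t,y)$. The map $T_\eps$ sends
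the frequency $(\omega,\eta)$ to $\xi=e_1+(\frac12\eps^2\omega,\eps\eta)$,
and
\begin{equation}\label{eq:freq}
|\xi|^2-1=\eps^2(\omega+|\eta|^2)+\tfrac14\eps^4\omega^2 .
\end{equation}
By \eqref{eq:p}, the multiplier $\eps^{-4}T_\eps^*p(D)T_\eps$ has a symbol
that is bounded by a fixed polynomial and converges locally uniformly to
$(\omega+|\eta|^2)^2$, the symbol of $\cS^2$. Thus
$\eps^{-4}T_\eps^*p(D)T_\eps\varphi\to\cS^2\varphi$ in $L^2$. Also $w\in X$,
by weak lower semicontinuity on bounded sets of frequencies. The cross terms
between $T_\eps\varphi$ and its conjugate carry the factor $e^{4it/\eps^2}$,
so they tend to zero by the Riemann--Lebesgue lemma. All the limits follow,
since $p(D)$ commutes with complex conjugation.
\end{proof}

\section{Approximation with Control of the Support}\label{sec:density}

In this section $\Delta$ and $\nabla$ act in the variable $y\in\R^d$, and
constants $C$ depend only on $d$. Let $P(a):=\frac1{\pi(1+a^2)}$. We begin
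with a form of Jensen's inequality for functions that are not quite
holomorphic.

\begin{lemma}\label{lem:jensen}
Let $F$ be bounded and $C^1$ on the half-plane
$\{z=\sigma+ia:\sigma\geq0\}$. Suppose that
$|(\partial_\sigma+i\partial_a)F(\sigma+ia)|\leq\gamma(a)$, with $\gamma$
bounded and measurable. Then
\[
\ln^+|F(1)|\leq C+\int_\R P(a)
\Bigl[\ln^+|F(ia)|+(\gamma(a)^2-1)_+\Bigr]\,da .
\]
\end{lemma}

\begin{proof}
Let $G:=(1+z)^{-3}F$, so that
$|\bar\partial G|\leq CP(a)\gamma(a)(1+\sigma)^{-1}$. Let $E$ be the Cauchy
transform of $\bar\partial G$ over the half-plane; it is continuous.
H\"older's inequality in $\sigma$, with exponents $4$ and $4/3$, and then the
Cauchy--Schwarz inequality give
\[
|E(z)|\leq C\int_\R P(a)\gamma(a)\,|a-\operatorname{Im}z|^{-1/4}\,da
\leq C\Bigl(\int_\R P\gamma^2\Bigr)^{1/2}.
\]
The function $H:=G-E$ is bounded, holomorphic, and continuous up to the
boundary. Hence $\ln^+|H(1)|\leq\int P(a)\ln^+|H(ia)|\,da$. Using
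$\ln^+(x+y)\leq\ln2+\ln^+x+\ln^+y$ twice, we obtain
\[
\ln^+|F(1)|\leq C+2\ln^+\|E\|_\infty+\int_\R P(a)\ln^+|F(ia)|\,da .
\]
Finally,
$2\ln^+\|E\|_\infty\leq C+\ln^+\int P\gamma^2\leq C+\int P(\gamma^2-1)_+$.
\end{proof}

For $g\in L^2(\R^n)$ let $g^*:=\sup_{\sigma>0}e^{\sigma\Delta}|g|$. The
Hardy--Littlewood maximal theorem gives $\|g^*\|_2\leq C\|g\|_2$. For
$\sigma>0$ define
\[
\cA_\sigma\phi(t,y):=\fint_{|b+i\eta|\leq6}\int_\R P(a)\,
\phi\bigl(t+\sigma a,\ y+\sqrt\sigma\,(b-a\eta)\bigr)\,da\,db\,d\eta,
\]
where $b,\eta\in\R^d$. This is a convolution with a probability measure.

\begin{lemma}\label{lem:submean}
Let $f\in X$, $g:=\cS f$, $F:=e^\Delta f$ and
$\phi:=\ln^+|f|+\bigl((g^*)^2-1\bigr)_+$. There is $C_0=C_0(d)>0$ such that,
for almost every $(t,y)$,
\begin{gather}
\ln^+|F(t,y)|\leq C_0+\cA_1\phi(t,y),\label{eq:submean}\\
\ln^+\esssup_{|t'-t|\leq1,\ |y'-y|\leq1}\bigl(|F|+|\nabla F|\bigr)(t',y')
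\leq C+C\cA_1\phi(t,y).\label{eq:sup}
\end{gather}
\end{lemma}

It is essential that the coefficient of $\cA_1\phi$ in \eqref{eq:submean} is
exactly one.

\begin{proof}
Schwartz functions are dense in $X$. Convergence of $f$ in $X$ implies
convergence of $F$ and $\nabla F$ in $L^2$, and of $\phi$ and $\cA_1\phi$ in
$L^1+L^2$. We may therefore assume that $f$ is a Schwartz function.

For $\sigma>0$, the function $e^{\sigma\Delta}f(t,\cdot)$ extends to an
entire function on $\C^d$. Fix $(t,y)$ and $\eta\in\R^d$. For $z=\sigma+ia$
put
\begin{align*}
F_\eta(z)&:=e^{-z|\eta|^2/4}\,(e^{\sigma\Delta}f)(t+a,\,y+iz\eta)\\
&=(2\pi)^{-d/2}\int_{\R^d}e^{i\xi\cdot y-z(\xi\cdot\eta+|\eta|^2/4)}
e^{-\sigma|\xi|^2}\,\widehat f(t+a,\xi)\,d\xi,
\end{align*}
where the Fourier transform is taken in $y$ only. The exponentials have total
modulus $e^{-\sigma|\xi+\eta/2|^2}$, so $F_\eta$ is bounded and $C^1$ for
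$\sigma\geq0$. Differentiating under the integral,
\[
(\partial_\sigma+i\partial_a)F_\eta(z)
=e^{-z|\eta|^2/4}\,(e^{\sigma\Delta}g)(t+a,\ y-a\eta+i\sigma\eta).
\]
Shifting the argument of the heat kernel by $i\sigma\eta$ multiplies its
modulus by $e^{\sigma|\eta|^2/4}$. The right-hand side is therefore bounded
by $g^*(t+a,y-a\eta)$. Since $|F_\eta(ia)|=|f(t+a,y-a\eta)|$,
Lemma~\ref{lem:jensen} yields
\begin{equation}\label{eq:line}
\ln^+|F(t,y+i\eta)|\leq C+\tfrac14|\eta|^2
+\int_\R P(a)\,\phi(t+a,y-a\eta)\,da .
\end{equation}
The function $\ln^+|F(t,\cdot)|$ is subharmonic on $\C^d$. Averaging
\eqref{eq:line} over the complex ball with center $y$ and radius $6$ proves
\eqref{eq:submean}.

Now let $|t'-t|\leq1$ and $y'\in\C^d$ with $|y'-y|\leq2$. Subharmonicity on
the unit ball around $y'$, together with \eqref{eq:line}, gives
\[
\ln^+|F(t',y')|\leq C+C\int_{|b'+i\eta|\leq3}\int_\R
P(a')\,\phi(t'+a',\,y+b'-a'\eta)\,da'\,db'\,d\eta .
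\]
Substitute $a=a'+t'-t$ and $b=b'+(t'-t)\eta$. Then $P(a')\leq3P(a)$ and
$|b+i\eta|\leq6$, so the integral is at most $C\cA_1\phi(t,y)$. Cauchy's
estimate for $\nabla F$ completes the proof of \eqref{eq:sup}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:density}.}]
Let $g:=\cS w$. For $\lambda\geq1$ put
\[
r:=\bigl(\lambda^{-2}(g^*)^2-1\bigr)_+,
\qquad
\delta:=\lambda^{-3}+\int_{\R^n}r .
\]
Since $\lambda^2\int r\leq\int_{\{g^*>\lambda\}}(g^*)^2$, we have
$\lambda^2\delta\to0$ as $\lambda\to\infty$. For now we fix $\lambda$. Choose
a compact set $A_0\subset A$ with $|A\setminus A_0|\leq\delta$. Then choose a
smooth function $0\leq\zeta\leq1$ that vanishes on $A_0$, such that
$A_1:=\supp(1-\zeta)$ is compact and $|A_1\setminus A_0|\leq\delta$.

\smallskip
\textbf{Step 1.} We select a good scale. Let $K:=e^{C_0+1}$, let $J$ be a
large integer, and put $\sigma_j:=K^{j-2J}$ for $0\leq j\leq J$. Define
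\[
f_0:=w,\quad f_{j+1}:=e^{\sigma_j\Delta}f_j,\quad
h_j:=\ln^+\frac{|f_j|}{\lambda\sigma_j},\quad
H_j:=\cA_{\sigma_j}(h_j+r).
\]
By the semigroup property, $(\cS f_j)^*\leq g^*$. Applying \eqref{eq:submean}
to the function $(\lambda\sigma_j)^{-1}f_j(\sigma_jt,\sqrt{\sigma_j}\,y)$ we
get $\ln^+\bigl(|f_{j+1}|/(\lambda\sigma_j)\bigr)\leq C_0+H_j$. Since
$\sigma_{j+1}=K\sigma_j$, this implies $h_{j+1}\leq(H_j-1)_+$, that is,
\begin{equation}\label{eq:defect}
\min\{H_j,1\}\leq H_j-h_{j+1}.
\end{equation}
As $h_0\leq(|w|^2+2J\ln K)\mathbf 1_A$, we have
\[
\int\zeta h_0\leq\|w\|_2^2+2J\delta\ln K,
\qquad
\int h_j\leq\int h_0+j\delta=O(J).
\]
The function $\zeta$ is H\"older continuous of order $1/2$, and
$\int P(a)|a|^{1/2}da<\infty$. Hence
$\|\cA_{\sigma_j}^*\zeta-\zeta\|_\infty=O(\sigma_j^{1/4})=O(K^{-J/4})$. We
multiply \eqref{eq:defect} by $\zeta$, integrate and sum over $j$. The sum
telescopes, and
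\[
\sum_{j=0}^{J-1}\int\zeta\min\{H_j,1\}
\leq\|w\|_2^2+2J\delta\ln K+J\delta+O(J^2K^{-J/4}).
\]
Thus, for every large $J$, there is $j<J$ with
\begin{equation}\label{eq:goodscale}
|\{H_j\geq1\}\setminus A_1|\leq C\delta .
\end{equation}

\textbf{Step 2.} We cut off at this scale. Write $\sigma:=\sigma_j$ and
$f:=f_{j+1}$. Tile $\R^n$ by a grid of closed boxes, each the product of a
time interval of length $\sigma$ and a cube of diameter $\sqrt\sigma$. Call a
box \emph{bad} if $H_j\geq1$ almost everywhere on it. By \eqref{eq:sup},
rescaled as above, on every other box
\begin{equation}\label{eq:goodbox}
|f|\leq C\lambda\sigma,\qquad|\nabla f|\leq C\lambda\sqrt\sigma .
\end{equation}
Let $D$ be the union of the bad boxes and of the boxes that meet $A_1$, and
let $D'$ be the union of all boxes that meet $D$. Since $A_1$ is compact and
$\sigma\leq K^{-J}$, it follows from \eqref{eq:goodscale} that $D'$ is a
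finite union of boxes and that $|D'\setminus A_1|\leq C\delta$ for large $J$.

Choose a smooth $0\leq\chi\leq1$ supported in $D'$, equal to $1$ on $D$, with
$|\nabla\chi|\leq C\sigma^{-1/2}$ and $|\cS\chi|\leq C\sigma^{-1}$. Let
$v:=\chi f$. The function
$\cS v-\chi\cS f=2\nabla\chi\cdot\nabla f+f\,\cS\chi$ vanishes almost
everywhere outside $D'\setminus D$, and \eqref{eq:goodbox} holds on this set.
Therefore
\[
\|\cS v\|_2\leq\|g\|_2+C(\lambda^2\delta)^{1/2},
\qquad
|\supp v\setminus A|\leq C\delta .
\]

\textbf{Step 3.} Let $\lambda\to\infty$, with $J=J(\lambda)\to\infty$. Then
$f\to w$ in $L^2$. As $\chi=1$ on $A_0$, also $v\to w$ in $L^2$. Hence
$\cS v\rightharpoonup g$, and the bound on $\|\cS v\|_2$ makes this
convergence strong. Finally, $v$ has compact support, so a sufficiently fine
mollification changes its norm in $X$, and enlarges the measure of its
support, as little as we wish.
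\end{proof}

\section{Sharp Large-Volume Asymptotics of the First Eigenvalue}
\label{sec:large}

We first prove two compactness lemmas for low-energy sequences. We then
combine them with Theorem~\ref{thm:density} to find the optimal constant and
the optimal shapes. Convex domains are treated at the end of the section.

\subsection{Concentration on Tubes}

Fix $q$ with $\frac{n+2}n<q<\frac{n+1}{n-1}$, and put
$\gamma:=\frac{n+1}q-(n-1)>0$. Let
\[
\mathcal Ef(x):=\int_{\R^d}
e^{i(x_1\sqrt{1-|\xi'|^2}+x'\cdot\xi')}f(\xi')\,d\xi' .
\]
We use Tao's bilinear theorem for elliptic surfaces
\cite[Theorem~1.1 and Section~9]{Tao}, in the form given by parabolic
rescaling as in \cite{TVV}. There is a small cube $Q_0\subset\R^d$ centered
at the origin with the following property. If $Q,Q'\subset Q_0$ are cubes of
side $l$ with $l\leq\dist(Q,Q')\leq4\sqrt d\,l$, and $f,f'$ are supported in
$Q,Q'$, then
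\begin{equation}\label{eq:tao}
\|\mathcal Ef\,\mathcal Ef'\|_{L^q(\R^n)}
\leq Cl^{-\gamma}\|f\|_2\|f'\|_2 .
\end{equation}

A \emph{$k$-tube} is the image of $\Phi_k^{-1}([0,1]^n)$ under a rigid
motion. For measurable $E\subset\R^n$ let
$\theta_k(E):=V_k^{-1}\sup_T|E\cap T|$, where $T$ ranges over all $k$-tubes.

\begin{lemma}\label{lem:tube}
Let $(u_k)$ be a low-energy sequence. If $|E_k|\leq V_k$ and
$\theta_k(E_k)\to0$, then $\int_{E_k}|u_k|^2\,dx\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:shell}, it suffices to fix $M$ and to treat complex functions
$v=v_k$ with $\|v\|_2\leq1$ and spectrum in $\Sigma_{M,k}$. We omit the index
$k$. After splitting the shell into finitely many sectors and rotating, we
may assume that the spectrum also lies in
\[
\bigl\{\xi'\in Q_0,\ |\xi_1-\sqrt{1-|\xi'|^2}|\leq2M\eps^2\bigr\}.
\]
Let $v_Q$ be the part of $v$ with $\xi'\in Q$. We can write
$v_Q=\int_{|h|\leq2M\eps^2}e^{ihx_1}\mathcal Ef_h\,dh$, where
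$\int\|f_h\|_2\,dh\leq C(M\eps^2)^{1/2}\|v_Q\|_2$. For $Q,Q'$ as in
\eqref{eq:tao}, Minkowski's inequality then gives
\[
\|v_Qv_{Q'}\|_q\leq CM\eps^2l^{-\gamma}\|v_Q\|_2\|v_{Q'}\|_2 .
\]

Fix $N\geq1$ and subdivide $Q_0$ dyadically down to a side
$l_0\in[N\eps,2N\eps)$. For closed cubes of the same generation, write
$Q\sim Q'$ if they are disjoint but their parents are not. Then
\[
|v|^2\leq\sum_{l\geq l_0}\ \sum_{\substack{Q\sim Q'\\ \text{of side }l}}
|v_Qv_{Q'}|+3^d\sum_{Q\text{ of side }l_0}|v_Q|^2 .
\]
Each cube has boundedly many partners. By H\"older's inequality and
orthogonality, the integral of the first sum over $E$ is at most
\[
C|E|^{1-1/q}M\eps^2l_0^{-\gamma}\leq CMN^{-\gamma},
\]
because $-(n+1)(1-1/q)+2-\gamma=0$.

If $Q$ has side $l_0$, the spectrum of $v_Q$ lies in a rectangular box with
one side $C_{M,N}\eps^2$ and $d$ sides $C_{M,N}\eps$. Hence $v_Q=\psi*v_Q$
for a function $\psi$ with
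$|\psi(x)|\leq C_{M,N}V_\eps^{-1}(1+|\Phi_\eps(Ox)|)^{-n-1}$, where $O$ is a
rotation. Using $|v_Q|^2\leq\|\psi\|_1\,|\psi|*|v_Q|^2$ and tiling $\R^n$ by
parallel tubes, we obtain
\[
\int_E|v_Q|^2\leq\|\psi\|_1\|v_Q\|_2^2\,\sup_z\int_E|\psi(x-z)|\,dx
\leq C_{M,N}\,\theta(E)\|v_Q\|_2^2 .
\]
Thus $\int_E|v|^2\leq CMN^{-\gamma}+C_{M,N}\theta(E)$. Let $k\to\infty$ and
then $N\to\infty$.
\end{proof}

The second lemma says that, inside a tube, only waves traveling along the
axis survive. It is a form of local smoothing; compare \cite{FLS}.

\begin{lemma}\label{lem:local}
Let $(u_k)$ be a low-energy sequence with
$w_k:=\sqrt2\,T_k^*u_k\rightharpoonup w$ in $L^2$. Then, for every ball
$B\subset\R^n$,
\[
\|u_k-R_kw\|_{L^2(\Phi_k^{-1}(B))}\to0 .
\]
\end{lemma}

\begin{proof}
Fix $M,N\geq1$. The part of $u_k$ with frequencies outside $\Sigma_{M,k}$ has
norm at most $C/M$, by \eqref{eq:shell}.

The part with $\xi\in\Sigma_{M,k}$ and $\max_{j\geq2}|\xi_j|>N\eps_k$ is a
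sum of $d$ orthogonal pieces $v_j$, $2\le j\le n$, such that
$|\xi_j|>N\eps_k$ on the spectrum of $v_j$. When the other coordinates are
fixed, the admissible values of $\xi_j$ form a set of measure at most
$CM\eps_k/N$. We apply the Cauchy--Schwarz inequality in $\xi_j$ and
Plancherel's theorem in the other variables. This shows that the integral of
$|v_j|^2$ over any hyperplane $x_j=\text{const}$ is at most $CM\eps_k/N$.
Since $|x_j|\leq C_B/\eps_k$ on $\Phi_k^{-1}(B)$, the integral of $|v_j|^2$
over this set is at most $C_BM/N$.

The remaining frequencies form two opposite caps near $\pm e_1$. As $u_k$ is
real, this part of $u_k$ equals $R_kw_k'$, where
$\widehat{w_k'}=\mathbf 1_{D_k}\widehat{w_k}$ and $D_k$ corresponds to the
cap near $e_1$. By \eqref{eq:freq}, the sets $D_k$ are uniformly bounded, and
$\mathbf 1_{D_k}\to\mathbf 1_D$ almost everywhere, where
\[
D:=\bigl\{|\omega+|\eta|^2|\leq2M,\ \max_j|\eta_j|\leq N\bigr\}.
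\]
Hence $w_k'$ converges pointwise and boundedly, and so in $L^2(B)$, to the
function $w'$ with $\widehat{w'}=\mathbf 1_D\widehat w$. Altogether,
\[
\limsup_{k\to\infty}\|u_k-R_kw\|_{L^2(\Phi_k^{-1}(B))}
\leq\frac CM+C_B\Bigl(\frac MN\Bigr)^{1/2}+\sqrt2\,\|w-w'\|_2 .
\]
Let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{The Optimal Constant and the Optimal Domains}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}$(i)$ and $(ii)$.}]
By \eqref{eq:scaling}, the limit in $(i)$ is equivalent to
$\eps^{-4}\mu^*(V_\eps)\to\Lambda_n$, and in $(ii)$ we may replace
$\mu_s,\rho_s,\Psi_k$ by $\mu,1,\Phi_k$. We use repeatedly that a compact set
of measure less than $V$ lies in a bounded open set of measure $V$.

\smallskip
\textbf{Step 1.} We prove the upper bound. Let $0\ne\varphi\in C_c^\infty(U)$,
where $U$ is bounded and open with $|U|=1$. Testing with $R_\eps\varphi$ on
$\Phi_\eps^{-1}(U)$ and using Lemma~\ref{lem:limit}, we get
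\begin{equation}\label{eq:upper}
\limsup_{\eps\to0}\eps^{-4}\mu\bigl(\Phi_\eps^{-1}(U)\bigr)
\leq\frac{\|\cS\varphi\|_2^2}{\|\varphi\|_2^2}.
\end{equation}
By Theorem~\ref{thm:density} and parabolic scaling, the right-hand side can
be made arbitrarily close to $\Lambda_n$. Hence
$\limsup_{\eps\to0}\eps^{-4}\mu^*(V_\eps)\leq\Lambda_n$.

\smallskip
\textbf{Step 2.} We find a nonzero profile. Put
$\ell:=\liminf_{\eps\to0}\eps^{-4}\mu^*(V_\eps)$, so that
$\ell\leq\Lambda_n$. Consider any $\eps_k\to0$, any bounded open sets
$\Omega_k$ with $|\Omega_k|=V_k$, and any real $u_k\in\cH_0(\Omega_k)$ with
\[
\|u_k\|_2=1,\qquad\eps_k^{-4}\cQ(u_k)\to\ell .
\]
By approximation we may assume $u_k\in C_c^\infty(\Omega_k)$. The sets
$E_k:=\{|u_k|^2\geq1/(2V_k)\}\subset\Omega_k$ satisfy
$\int_{E_k}|u_k|^2\geq\frac12$. By Lemma~\ref{lem:tube}, $\theta_k(E_k)$ does
not tend to zero. Along a subsequence, and after rigid motions, we thus have
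\[
\int_{\Phi_k^{-1}([0,1]^n)}|u_k|^2\,dx\geq c>0,
\qquad
\sqrt2\,T_k^*u_k\rightharpoonup w .
\]
Lemma~\ref{lem:local} gives $w\neq0$, and Lemma~\ref{lem:limit} gives
$w\in X$.

\smallskip
\textbf{Step 3.} We pass to the limit in the constraint. Let
$A:=\{w\neq0\}$ and $A_k:=\Phi_k(\Omega_k)$, so that $|A_k|=1$. On $A$ write
$w=|w|e^{i\beta}$ and $\beta_k:=\beta+2t/\eps_k^2$. Since $u_k=0$ outside
$\Omega_k$, Lemma~\ref{lem:local} gives, for every ball $B$,
\[
\int_{(A\cap B)\setminus A_k}|w|^2\cos^2\beta_k\,dt\,dy\to0 .
\]
By the Riemann--Lebesgue lemma, $\int_{A\cap B}e^{im\beta_k}\to0$ for every
integer $m\neq0$. So $\beta_k$ becomes equidistributed modulo $2\pi$ on
$A\cap B$, and for every $\delta>0$
\[
\limsup_{k\to\infty}|(A\cap B)\setminus A_k|
\leq C\delta|B|+|B\cap\{0<|w|<\delta\}| .
\]
Letting $\delta\to0$ and then enlarging $B$, we conclude that
\begin{equation}\label{eq:support}
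|A|\leq1,\qquad|A\setminus A_k|\to0 .
\end{equation}

\textbf{Step 4.} We prove the lower bound. Let $\delta>0$, and let
$\varphi\in C_c^\infty(\R^n)$ satisfy $|\supp\varphi\setminus A|<\delta$. By
\eqref{eq:support}, for large $k$ the smooth function
$r_k:=u_k-R_k\varphi$ has compact support of measure less than
$(1+\delta)V_k$. Hence $\cQ(r_k)\geq\mu^*((1+\delta)V_k)\|r_k\|_2^2$. We
divide by $\eps_k^4$, expand both sides, and use Lemma~\ref{lem:limit} and
the definition of $\ell$:
\[
\ell-2\re\langle\cS w,\cS\varphi\rangle+\|\cS\varphi\|_2^2
\geq\frac{\ell}{(1+\delta)^{4/(n+1)}}
\Bigl(1-2\re\langle w,\varphi\rangle+\|\varphi\|_2^2\Bigr).
\]
Theorem~\ref{thm:density} allows us to let $\varphi\to w$ in $X$ and
$\delta\to0$. This gives $\|\cS w\|_2^2\leq\ell\|w\|_2^2$. Consequently,
\[
\Lambda_n\leq|A|^{\frac4{n+1}}\frac{\|\cS w\|_2^2}{\|w\|_2^2}
\leq\frac{\|\cS w\|_2^2}{\|w\|_2^2}\leq\ell\leq\Lambda_n .
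\]
The symbol of $\cS$ vanishes only on a null set, so $\cS w\neq0$. Hence
$\ell=\Lambda_n>0$, $|A|=1$, and $w$ is a minimizer. This proves $(i)$.

\smallskip
\textbf{Step 5.} By $(i)$, Steps 2--4 apply to every sequence as in $(ii)$.
Since $|A|=|A_k|=1$, \eqref{eq:support} gives $|A_k\triangle A|\to0$. Choose
balls $B_k\uparrow\R^n$ so slowly that the conclusion of
Lemma~\ref{lem:local} holds with $B=B_k$. Then $|A_k\setminus B_k|\to0$, and
Lemma~\ref{lem:tube} shows that the mass of $u_k$ outside
$\Phi_k^{-1}(B_k)$ tends to zero. The same is true of $R_kw$. Thus
$\|u_k-R_kw\|_2\to0$, and $\|w\|_2=1$ by Lemma~\ref{lem:limit}.

For the converse, let $w$ be a normalized minimizer. By
Theorem~\ref{thm:density} and parabolic dilations with ratio tending to one,
there are bounded open sets $U_k$ and $\varphi_k\in C_c^\infty(U_k)$ with
$|U_k|=1$, $|U_k\triangle\{w\neq0\}|\to0$ and $\varphi_k\to w$ in $X$. By
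\eqref{eq:upper}, the sets $\Omega_k:=\Phi_{\eps_k}^{-1}(U_k)$ are
asymptotically optimal if $\eps_k\to0$ fast enough.
\end{proof}

\subsection{Dilated Convex Domains}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:convex}.}]
Let $L:=\diam\Omega$. By \eqref{eq:scaling}, we must show that
$R^2\mu(R\Omega)\to4\pi^2/L^2$.

For $L'<L$, convexity shows that after a rigid motion $\Omega$ contains a
cylinder $(0,L')\times B'$. Let $\phi\in C_c^\infty(0,L')$ and
$\psi\in C_c^\infty(B')$ have unit $L^2$ norm, and put
$u_R:=R^{-n/2}e^{ix_1}\phi(x_1/R)\psi(x'/R)$. (For $n=1$ omit $B'$ and
$\psi$.) By \eqref{eq:p} and dominated convergence,
$R^2\cQ(u_R)\to4\|\phi'\|_2^2$. Optimizing over $\phi$ and $L'$ gives the
upper bound.

For the lower bound, regard $p$ as an even function of $r\in\R$. Let $\chi_0$
be the Fourier transform of a function in $C_c^\infty(\R)$, with
$|\chi_0|\leq\chi_0(0)=1$, and put
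$\chi(r):=\frac12(r+1)r^n\chi_0(N(r-1))$. By \eqref{eq:p}, the function
$(r^2-1)^2|r|^{n+1}/p(r)$ is continuous, has polynomial growth, and equals
$1$ at $r=1$. Given $\delta>0$, we can therefore fix $N$ so large that
\[
4(r-1)^2|\chi(r)|^2\leq(\mathbf 1_{\{r>0\}}+\delta)\,p(r)|r|^{n-1},
\qquad r\in\R .
\]
Let $u\in C_c^\infty(R\Omega)$ with $\|u\|_2=1$ and $\cQ(u)\leq CR^{-2}$. For
a unit vector $\nu$, the function $r\mapsto\chi(r)\widehat u(r\nu)$ is the
Fourier transform of a smooth function supported in an interval of length
$RL+C_N$. The Poincar\'e inequality on this interval, applied after a
modulation, gives
\[
\int_\R(r-1)^2|\chi(r)\widehat u(r\nu)|^2\,dr
\geq\frac{\pi^2}{(RL+C_N)^2}\int_0^\infty|\chi(r)\widehat u(r\nu)|^2\,dr .
\]
Integrating over $\nu$, we obtain
\[
(1+2\delta)\cQ(u)\geq\frac{4\pi^2}{(RL+C_N)^2}
\int_{\R^n}\bigl|\chi(|\xi|)\bigr|^2|\xi|^{1-n}|\widehat u(\xi)|^2\,d\xi .
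\]
By \eqref{eq:p}, $|\widehat u|^2$ concentrates on the unit sphere as
$R\to\infty$. Since $\chi(1)=1$, the last integral is at least $1-o(1)$. This
proves the limit. The final assertion follows from the isodiametric
inequality, which is strict for convex sets other than balls.
\end{proof}

\section{Failure of the Faber--Krahn Inequality in Dimension One}
\label{sec:1d}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:1d}.}]
All functions in this proof are real. Let $I:=(-R,R)$, $\mu:=\mu(I)$ and
$\fq(u,v):=\cQ(u,v)-\mu\langle u,v\rangle$. By dilation and mollification,
the form domain of an interval consists of all $u\in L^2$ with
$\cQ(u)<\infty$ that vanish outside it. Since $p\to\infty$ at infinity, the
first eigenspace $\mathcal N:=\{u\in\cH_0(I):\fq(u,u)=0\}$ is nontrivial and
finite-dimensional. For $u\in\mathcal N$ we have $\fq(u,\cdot)=0$ on
$\cH_0(I)$.

For large $|\xi|$, the $m$-th derivatives of $p-\mu$ and of $(p-\mu)^{-1}$
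are $O(|\xi|^{2-m})$. Hence $\mathcal P:=p(D)-\mu$ has a kernel that is
smooth away from the origin, and it has a pseudolocal parametrix. In
particular, every $u\in\mathcal N$ is smooth in $I$. We write
$u^h:=u(\cdot+h)$.

\smallskip
\textbf{Step 1.} By \eqref{eq:p}, $1+\cos\pi\xi\leq Cp(\xi)$. For
$u\in\mathcal N$ with $\|u\|_2=1$ this gives
$1+\langle u^\pi,u\rangle\leq C\mu$. By Theorem~\ref{thm:convex}, $C\mu<1$
when $R$ is large. Then every nonzero $u\in\mathcal N$ changes sign, and so
vanishes at some point of $I$.

\smallskip
\textbf{Step 2.} We claim that some $u\in\mathcal N$ satisfies
$\fq(u^h,u)\leq-ch$ for some $c>0$ and all small $h>0$. Given
$u\in\mathcal N$, use a smooth partition of unity to write $u=u_1+u_2$ with
$\supp u_1\subset[-R/2,R]$ and $\supp u_2\subset[-R,R/2]$. The function $u_2$
is smooth away from $-R$, and hence so is $\mathcal Pu_2$. Therefore
\[
b(h):=\fq(u_1^h,u_2)=\int u_1(x)\,(\mathcal Pu_2)(x-h)\,dx
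\]
is smooth near $h=0$. For small $h>0$, both $u_1^h$ and $u_2^{-h}$ belong to
$\cH_0(I)$. Thus $\fq(u_1^h,u)=0$ and $\fq(u^h,u_2)=\fq(u,u_2^{-h})=0$, and
\[
\fq(u^h,u)=\fq(u_2^h,u_1)+\fq(u_2^h,u_2)=b(-h)-b(h)=-2b'(0)h+O(h^3).
\]
If $b'(0)>0$, the claim holds. Otherwise
\[
\int_\R(p-\mu)|e^{ih\xi}-1|^2|\widehat u|^2\,d\xi=-2\fq(u^h,u)\leq Ch^3 .
\]
We divide by $h^2$ and let $h\to0$. Since $\{p\le\mu+1\}$ is bounded, Fatou's
lemma gives $u'\in\cH_0(I)$ and $\fq(u',u')\leq0$, so $u'\in\mathcal N$. If
this happened for all $u\in\mathcal N$, differentiation would preserve the
finite-dimensional space $\mathcal N$. Its elements would then solve a linear
differential equation with constant coefficients on $\R$. This is impossible,
as they have compact support.

\smallskip
\textbf{Step 3.} Take $u$ from Step 2, and let $x_0\in I$ be a zero of $u$.
The function $U:=u+u^h$ vanishes outside $[-R-h,R]$, and
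$\fq(U,U)=2\fq(u^h,u)\leq-2ch$. Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$
on $[-1,1]$, and put $\psi(x):=\chi((x-x_0)/h)\,U(x)$. For small $h$ we have
$\psi\in C_c^\infty(I\cap(I-h))$, so $\fq(U,\psi)=0$. Moreover
$|\psi|\leq Ch$ and $|\psi'|\leq C$. Fix $\sigma\in(s,1)$. Since
$p\leq C(1+|\xi|^2)^\sigma$, interpolation between $L^2$ and $H^1$ gives
$\cQ(\psi)\leq Ch^{3-2\sigma}=o(h)$. Hence, for small $h$,
\[
\fq(U-\psi,U-\psi)=\fq(U,U)+\fq(\psi,\psi)<0 .
\]
The function $U-\psi$ vanishes on $[x_0-h,x_0+h]$, so it belongs to
$\cH_0(\Omega)$ for
\[
\Omega:=(-R-h,R)\setminus[x_0-h/2,\,x_0+h/2].
\]
Thus $\mu(\Omega)<\mu(I)$, while $|\Omega|=|I|$. The theorem follows from
\eqref{eq:scaling}.
\end{proof}

\section{Appendix: the Optimal Constant in High Dimensions}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}$(iii)$.}]
\textbf{Step 1.} Let $G$ be the Gaussian solution of $\cS G=0$ with $G(0,y)$
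proportional to $e^{-|y|^2/2}$ and $\|G(t)\|_2=1$. Then $|G(t)|^2$ is a
normal density with variance $\frac12+2t^2$ in each coordinate, and this
variance is at most $1$ for $|t|\leq\frac12$. Let $\chi(y)$ be a smooth
radial cutoff, equal to $1$ for $|y|\leq(1+\delta)\sqrt d$ and to $0$ for
$|y|\geq(1+2\delta)\sqrt d$, with $|\nabla\chi|+|\Delta\chi|\le C_\delta$.
Put
\[
w:=\mathbf 1_{\{|t|<1/2\}}\cos(\pi t)\,\chi G .
\]
By Gaussian concentration, the errors caused by $\chi$ are exponentially
small in $d$. Hence $\|\cS w\|_2^2/\|w\|_2^2\to\pi^2$ as $d\to\infty$. The
unit ball of $\R^d$ has volume $(2\pi e/d)^{d/2}e^{o(d)}$, so
\[
\limsup_{n\to\infty}\Lambda_n\leq\pi^2(2\pi e)^2(1+2\delta)^4 .
\]
Letting $\delta\to0$ gives the upper bound.

\smallskip
\textbf{Step 2.} Let $w$ be a normalized minimizer, and let $A_t$ be the
slice of $\{w\neq0\}$ at time $t$. The function $v(t):=e^{-it\Delta}w(t)$
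lies in $H^1(\R;L^2(\R^d))$, with $\|v\|_2=1$ and $\|v'\|_2^2=\Lambda_n$. In
particular, $\sup_t\|w(t)\|_2^2\leq\Lambda_n^{1/2}$. The autocorrelation
\[
c_n(a):=\int_\R\langle v(t+a),v(t)\rangle\,dt
=\int_\R\langle w(t+a),e^{ia\Delta}w(t)\rangle\,dt
\]
is the characteristic function of a probability measure $\nu_n$ on $\R$ whose
second moment is $\Lambda_n$.

Let $0<\theta<\frac12$ and $\frac1q=\frac12+\theta$. Beckner's inequality
\cite{Beckner} states that the Fourier transform with kernel
$e^{-2\pi iy\cdot\xi}$ has norm $(q^{1/q}/q'^{1/q'})^{d/2}$ from $L^q(\R^d)$
to $L^{q'}(\R^d)$. The explicit kernel of $e^{ia\Delta}$ then gives
\[
\|e^{ia\Delta}\|_{L^q\to L^{q'}}\leq\Bigl(\frac{b_\theta}{|a|}\Bigr)^{d\theta},
\qquad
b_\theta:=\frac1{4\pi}\Bigl(\frac{q^{1/q}}{q'^{1/q'}}\Bigr)^{\frac1{2\theta}}
\longrightarrow T:=\frac1{2\pi e}\quad(\theta\to0).
\]
By H\"older's inequality and $\int|A_t|\,dt=1$,
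\[
\int_\R\|w(t)\|_q^2\,dt\leq\int_\R|A_t|^{2\theta}\|w(t)\|_2^2\,dt
\leq\sup_t\|w(t)\|_2^{4\theta}\leq\Lambda_n^\theta .
\]
Hence $|c_n(a)|\leq\Lambda_n^\theta(b_\theta/|a|)^{d\theta}$. Since
$\Lambda_n$ is bounded by Step 1, $c_n(a)\to0$ for every $|a|>T$.

The measures $\nu_n$ are tight. They therefore have a limit point $\nu$ whose
second moment is at most $\liminf\Lambda_n$ and whose characteristic function
vanishes for $|a|\geq T$. By a theorem of Boas and Kac \cite{BK}, a
continuous positive definite function with this property is the
autocorrelation of some $f\in L^2(\R)$ supported in $[-T/2,T/2]$. Then
$\|f\|_2=1$, and the second moment of $\nu$ equals $\|f'\|_2^2$. By the
Poincar\'e inequality, this is at least $\pi^2/T^2=4\pi^4e^2$.
\end{proof}

\end{document}
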